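# Compressing Ramsey graphs: Exponential kernelization lower bounds for Ramsey-type problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The problem RAMSEY($k$) asks whether a graph has a clique or an independent set of size $k$. Ramsey's theorem gives it a kernel with at most $4^k$ vertices, and Kratsch (SODA 2012) showed that it has no polynomial kernel unless NP $\subseteq$ coNP/poly. We show that exponential size is necessary, unless the problem of finding a clique of size $\log n$ lies in coNP/poly. Under this assumption there is no kernel with $(2-\epsilon)^k$ bits, and hence none with $(\sqrt2-\epsilon)^k$ vertices. This matches Erdős' lower bound on Ramsey numbers. For co-nondeterministic oracle communication protocols, the lower bound is equivalent to the assumption.

More precisely, let $I(k)$ be the logarithm of the number of no-instances with parameter $k$. We exclude deterministic compressions of size $I((1-\epsilon)k)^{1-\epsilon}$, while an oracle communication protocol of cost $\mathcal O(kI(k))$ exists. Finally, we consider finding a $k$-vertex induced subgraph in an arbitrary nontrivial hereditary class. We exclude polynomial kernels assuming only NP $\not\subseteq$ coNP/poly, and kernels of size $2^{o(k)}$ under a stronger assumption.

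## 1 Introduction

A kernelization shrinks an instance of a parameterized problem, in polynomial time, to an equivalent instance whose size is bounded in terms of the parameter. Every fixed-parameter tractable problem has one, so the quantity of interest is the size. The composition framework of Bodlaender et al. [3] and Fortnow and Santhanam [12] rules out polynomial size for many problems, assuming NP $\not\subseteq$ coNP/poly. Dell and van Melkebeek [8] extended it to oracle communication protocols with a co-nondeterministic player.

Less is known about the range between polynomial and exponential size. Cygan et al. [7] proved that EDGE CLIQUE COVER needs exponential kernels, using that it is NP-hard already for logarithmic parameter values. This approach does not apply to a problem that can be solved in quasi-polynomial time for such values, as is the case for the following one.

**The Ramsey problem.**

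> RAMSEY($k$)
> **Input:** A graph $G$ and an integer $k$.
> **Parameter:** $k$.
> **Question:** Is there a set of $k$ vertices that are pairwise adjacent or pairwise non-adjacent?

Every graph with at least $R(k)\le4^k$ vertices is a **yes**-instance, so there is a kernel with $R(k)$ vertices and $R(k)^2$ bits. Downey asked whether there is a polynomial one. Kratsch [15] gave a negative answer, assuming NP $\not\subseteq$ coNP/poly, by means of a co-nondeterministic composition.

The same kernel works for finding a $k$-vertex induced subgraph in any hereditary class $\Pi$ that contains all complete and all edgeless graphs [14]. Kratsch, Pilipczuk, Rai and Raman [16] excluded polynomial kernels for many such classes, including chordal graphs, perfect graphs and cographs, but not for all. To our knowledge these are the strongest earlier bounds.

**Our work.** Our main assumption is that LOGCLIQUE, the problem of finding a clique of size $\log n$ in an $n$-vertex graph, is not in coNP/poly. This is stronger than NP $\not\subseteq$ coNP/poly. If it fails, then unsatisfiability of 3-CNF formulas with $s$ clauses has nondeterministic circuits of size $2^{\mathcal O(\sqrt s)}$. The algorithms that recently refuted the Exponential Time Hypothesis take time $2^{s^{1-o(1)}}$ (see [22]), so they do not contradict it. We prove the following.

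- RAMSEY($k$) has no co-nondeterministic protocol of cost $\mathcal O((2-\epsilon)^k)$. Conversely, if the assumption fails, then cost $\mathcal O((1+\epsilon)^k)$ is achievable for every $\epsilon>0$ (Theorem 1). So the assumption cannot be weakened.
- Let $I(k)$ be the logarithm of the number of **no**-instances with parameter $k$. There is no compression of size $\mathcal O(I(\lfloor(1-\epsilon)k\rfloor)^{1-\epsilon})$ (Theorem 2). Protocols and randomized compressions attain $I(k)$ up to a factor $\mathcal O(k)$ (Proposition 1).
- For every infinite hereditary class $\Pi$ other than the class of all graphs, there is no polynomial kernel unless NP $\subseteq$ coNP/poly. There is none of size $2^{o(k)}$ unless unsatisfiability has nondeterministic circuits of size $2^{\mathcal O(s^{0.9})}$ (Theorem 3).

Thus the optimal kernel size for RAMSEY($k$) is $2^{\Theta(k)}$. If Erdős' bound $R(k)\ge2^{k/2}$ has the right exponent, it is $2^{k+o(k)}$ bits. In general, for deterministic kernels, we leave a gap between $I(k)$ and $R(k)^2$. As a by-product we show that the brute-force running time $2^{\mathcal O(k^2)}$ is essentially optimal (Corollary 1).

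**Techniques and related work.** The composition in [15] substitutes $t$ instances into a host graph, which multiplies the parameter by $\Theta(\log t)$. An exponential bound needs parameter $\mathcal O(\log t)$ altogether. Each instance must then have a very short solution and still be hard, and it must have no large independent sets. Adding random edges destroys independent sets, but it also creates false solutions.

We solve this with a graph on $2^{\mathcal O(m)}$ vertices whose clique and independence numbers are $\mathcal O(m)$, and whose *maximum* cliques can spell out any string of $m^2$ bits. Its adjacency rule is the orthogonality rule from Bradač's construction of Ramsey graphs [4]. The rank bound on cliques is his, and our count of independent sets follows his and that of Alon and Rödl [1]. What we add is the structure of the maximum cliques. Lauria et al. [17] earlier proved that the Ramsey property is hard to certify in resolution.

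A second gadget confines large cliques to a small part of an arbitrary host graph. It is a threshold graph built from a code, as in Lin [18] and Karthik and Livni Navon [13]. For Theorem 2 we use it to show that a small compression must confuse two hosts, which reveals a little information about many LOGCLIQUE instances. An argument in the style of Amir, Beigel and Gasarch [2] and Ogihara [23] turns this information into certificates. For general $\Pi$ we combine co-nondeterminism with the blow-up technique of Lund and Yannakakis [20], and with a sampled version (cf. [6]) of a graph of Manurangsi [21].

**Organization.** Section 2 fixes notation and introduces LOGCLIQUE. Section 3 provides the two lower bound tools, and Section 4 the two gadgets. Section 5 treats RAMSEY($k$), and Section 6 treats hereditary classes. Section 7 lists open questions.

## 2 Preliminaries

**Graphs.** We write $[n]=\{1,\dots,n\}$ and take logarithms to base 2. A vertex set is *homogeneous* if it is a clique or an independent set, and $\hom(G)=\max\{\omega(G),\alpha(G)\}$. *Joining* two vertex sets means adding all edges between them.

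**Ramsey numbers.** A graph is *$k$-Ramsey* if $\hom(G)<k$, and $R(k)$ is the least order for which no such graph exists. We only use the classical bounds of Erdős [10] and Erdős and Szekeres [11]; see [5] for an exponential improvement of the upper bound. Let $M(k)$ be the number of $k$-Ramsey graphs whose vertex set has the form $[n]$, and let $I(k)=\log M(k)$. The function $I$ is nondecreasing, and for large $k$,

$$\max\{2^{k-2},\,R(k-1)-1\}\le I(k)\le R(k)^2. \tag{1}$$

For the first lower bound, Erdős' calculation shows that at least half of all graphs on $\lfloor2^{k/2}\rfloor$ vertices are $k$-Ramsey. For the second, add a vertex with an arbitrary neighborhood to a largest $(k-1)$-Ramsey graph.

**Kernels and compressions.** A *compression* of size $h$ is a deterministic polynomial-time algorithm that maps each instance with parameter $k$ to an equivalent instance, of at most $h(k)$ bits, of some fixed language. It is a *kernel* if that language is the problem itself.

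**Cliques of logarithmic size.** The following problem is a standard example of limited nondeterminism (cf. [24]). We call $m$ the *order* of the instance.

> LOGCLIQUE
> **Input:** A graph $X$ with vertex set $[2^m]$.
> **Question:** Is $\omega(X)\ge m$?

It lies in coNP/poly exactly if its **no**-instances of order $m$ are recognized by nondeterministic circuits of size $2^{\mathcal O(m)}$.

**Lemma 1.** *The question whether an $n$-vertex graph has a $k$-clique reduces to an instance of* LOGCLIQUE *of order $m=\max\{k,\lceil\log n\rceil\}+1$. Satisfiability of a 3-CNF formula with $s$ clauses reduces to an instance of order $m=\mathcal O(\sqrt s)$. Both reductions take time $2^{\mathcal O(m)}$.*

*Proof.* For the first claim, add $m-k$ universal vertices and then pad with isolated vertices. For the second, split the clauses into $k=\lceil\sqrt s\rceil$ groups of at most $k$ clauses. Create a vertex for each group and each satisfying assignment of its variables, and connect consistent assignments of different groups. This graph has at most $k8^k$ vertices, and it has a $k$-clique exactly if the formula is satisfiable. Now apply the first claim. □

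## 3 Lower bounds for kernelization

We need the framework of [8, 12, 15] for promise problems and for exponentially many instances, so we include its short proof.

**Definition 1** ([8])**.** *In an* oracle communication protocol*, a polynomial-time player holds the input and exchanges messages with an unbounded oracle that does not see the input. At the end the player decides the instance. The* cost *is the number of bits sent by the player. A* co-nondeterministic *player must answer **yes** on all paths for a **yes**-instance, and **no** on some path for a **no**-instance.*

A compression is a protocol with a single message from the player. The oracle's replies are determined by the messages it receives, so a protocol of cost $c$ has $2^{\mathcal O(c)}$ possible transcripts.

**Definition 2.** *Let $\mathcal Y,\mathcal N\subseteq\{0,1\}^s$ be disjoint. A* composition *of $t$ instances into a problem $\mathcal Q$ is a circuit that maps $x_1,\dots,x_t\in\{0,1\}^s$ and a guess string to an instance of $\mathcal Q$ with a fixed parameter value $k$, such that:*

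- *if some $x_i$ lies in $\mathcal Y$, then every guess gives a **yes**-instance;*
- *if all $x_i$ lie in $\mathcal N$, then some guess gives a **no**-instance.*

**Lemma 2.** *Fix a co-nondeterministic protocol for $\mathcal Q$. Suppose a composition of $t$ instances has size $z\ge ts$, and the protocol has at most $2^t$ transcripts on its outputs. Then a nondeterministic circuit of size $z^{\mathcal O(1)}$ accepts all of $\mathcal N$ and rejects all of $\mathcal Y$.*

*Proof.* Say that one of these transcripts *certifies* a tuple if, for some guess and some path of the player, the run is consistent with the transcript and ends with **no**. Every tuple in $\mathcal N^t$ is certified by some transcript. No tuple with an entry in $\mathcal Y$ is certified by any.

For any $U\subseteq\mathcal N$, some transcript certifies at least $(|U|/2)^t$ tuples of $U^t$. At least half of the elements of $U$ must occur in these tuples. Removing them and repeating, we find $s+1$ transcripts such that each element of $\mathcal N$ occurs in a tuple certified by one of them. The circuit stores these transcripts. On input $x$, it guesses a tuple containing $x$ and a certifying run. □

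The second tool is a nondeterministic form of the theorem that membership comparable sets have small circuits [2, 23]. Let $\chi\colon\{0,1\}^s\to\{0,1\}$. An *$r$-excluder* for $\chi$ is a nondeterministic circuit that reads $x_1,\dots,x_r\in\{0,1\}^s$ and a *pattern* in $\{0,1\}^r$. For every tuple it must accept at least one pattern, and it must reject the true pattern $(\chi(x_1),\dots,\chi(x_r))$.

**Lemma 3.** *If $\chi$ has an $r$-excluder of size $z\ge rs$, then $\chi^{-1}(0)$ has a nondeterministic circuit of size $z^{\mathcal O(1)}$.*

*Proof.* Consider a $j$-excluder $E$, starting with $j=r$. Say that $y\in\{0,1\}^s$ *serves* a $(j-1)$-tuple $\bar x$ if $E$ accepts $(\bar x,y)$ with some pattern ending in $\chi(y)$. By the minimax theorem, one of two cases holds.

*Case 1: for some distribution on $y$, every $\bar x$ is served with probability at least $1/3$.* By sampling, there is a set of $\mathcal O(rs)$ strings $y$ such that every $\bar x$ is served by one of them. Store these strings with their values $\chi(y)$. Accept $\bar x$ with a pattern $\pi$ if, for a guessed stored $y$, the circuit $E$ accepts $(\bar x,y)$ with the pattern $(\pi,\chi(y))$. This is a $(j-1)$-excluder. It uses one copy of $E$ and $(rs)^{\mathcal O(1)}$ further gates, and we continue with it.

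*Case 2: for some distribution on $\bar x$, every $y$ serves $\bar x$ with probability less than $1/3$.* By Chernoff's bound, there is a list of $\mathcal O(s)$ tuples of which every $y$ serves fewer than half. On input $y$, guess and verify an accepted pattern for $(\bar x,y)$ for each listed $\bar x$. Such patterns exist. However they are chosen, more than half of them end in $1-\chi(y)$. Accept if more than half end in 1.

For $j=1$ no string serves the empty tuple, so Case 2 is eventually reached. □

## 4 The embedding construction

We first build a Ramsey graph whose maximum cliques can encode arbitrary data. A vertex in a set $W(i,x)$ below is said to have the *label* $(i,x)$.

**Lemma 4.** *For all large $m$ there is a graph $W$ with at most $2^{8m}$ vertices and with disjoint vertex sets $W(i,x)$, for $i\in[m]$ and $x\in[2^m]$, such that:*

(a) *$\omega(W)\le11m$, and for every $i$, each clique of size $11m$ contains a vertex with a label $(i,\cdot)$;*

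(b) *$\alpha(W)\le110m$;*

(c) *for all $x_1,\dots,x_m\in[2^m]$, some clique of size $11m$ carries exactly the labels $(1,x_1),\dots,(m,x_m)$.*

*A randomized algorithm finds such a graph in time $2^{\mathcal O(m)}$ with probability $1-o(1)$.*

*Proof.* Let $d=10m$ and $w=m+d$. Give each $W(i,x)$ exactly $4^m$ vertices. Add $2m^2$ *batches* of unlabelled vertices, each consisting of $d$ *groups* of $N=2^{7m}$ vertices. For large $m$ there are at most $2^{8m}$ vertices in total. Order them linearly: first the labelled vertices by increasing $i$, then the groups one after another.

Each vertex $v$ independently receives two vectors in $\mathbb F_2^w=\mathbb F_2^m\times\mathbb F_2^d$.

- The first is $a_v=(e_v,c_v)$. Here $e_v$ is the $i$th unit vector if $v$ has a label $(i,\cdot)$, and $e_v=0$ otherwise. The vector $c_v$ is uniformly random and nonzero.
- The second, $b_v$, is uniformly random subject to $\langle a_v,b_v\rangle=1$.

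Vertices $u<v$ are adjacent if and only if $\langle a_u,b_v\rangle=0$.

(a) On a clique, the matrix $(\langle a_u,b_v\rangle)_{u,v}$ is lower unitriangular, so the vectors $a_u$ are linearly independent. Hence a clique has at most $w$ vertices. If it has $w$, then its vectors span $\mathbb F_2^w$, and one of them is nonzero in coordinate $i$.

(b) Fix vertices $v_1<\dots<v_{10w}$ and reveal their vectors in order. Call step $j$ *flat* if $a_{v_j}$ lies in the span of the earlier vectors $a_{v_i}$. At least $9w$ steps are flat.

Condition on the steps before $j$, and let $\rho$ be the dimension of that span. Step $j$ is flat with probability at most $2^\rho/(2^d-1)$. Given $a_{v_j}$, the vector $b_{v_j}$ is uniform on $2^{w-1}$ vectors. At most $2^{w-\rho}$ of these make $v_j$ non-adjacent to all earlier $v_i$. So both events together have probability at most $2^{2-d}$.

A union bound over the vertices and the positions of the flat steps bounds the probability of an independent set of size $10w$ by

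$$2^{80mw}\cdot2^{10w}\cdot2^{-9w(d-2)}=2^{-w(10m-28)}=o(1).$$

(c) Fix $x_1,\dots,x_m$. We greedily choose pairwise adjacent vertices $v_i\in W(i,x_i)$. For each candidate $v\in W(i,x_i)$, the vectors $a_{v_1},\dots,a_{v_{i-1}},a_v$ are linearly independent. So $v$ is adjacent to $v_1,\dots,v_{i-1}$ with probability $2^{-(i-1)}$, independently of the other candidates. The greedy choice therefore fails with probability at most $me^{-2^m}$. Condition on $v_1,\dots,v_m$ and their vectors.

For an unlabelled vertex $u$, write $b_u=(f_u,g_u)$. The pair $(c_u,g_u)$ is uniform among the pairs with inner product 1, and $f_u$ is uniform and independent of it. Hence $u$ is adjacent to all $v_i$ with probability $2^{-m}$, independently of $(c_u,g_u)$. Unlabelled vertices form a clique exactly if their pairs $(c_u,g_u)$ form a *triangular* sequence, meaning that $(\langle c_u,g_{u'}\rangle)_{u,u'}$ is lower unitriangular.

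Fix a batch. Let $q_j$ be the probability that $j$ given vertices from distinct groups form a clique together with $v_1,\dots,v_m$. Their vectors $c_u$ are linearly independent with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. In that case the sequence is triangular with probability $2^{-\binom j2}$. So for $j\le d$,

$$N^jq_j\ge\tfrac14\,2^{6mj-\binom j2}\ge\tfrac14\,2^{mj}. \tag{2}$$

We claim that the number of ways to extend a triangular sequence $(c_i,g_i)_{i\in S}$, with $S\subseteq[d]$, to a triangular sequence indexed by $[d]$ depends only on $|S|$. First choose the full lower unitriangular matrix $\Lambda$ of inner products, extending the given one. The space $U=\{g_i:i\in S\}^\perp$ is a complement of the span of $\{c_i:i\in S\}$. For $i\notin S$, the matrix $\Lambda$ determines the component of $c_i$ in that span and leaves the component in $U$ free. The vectors $c_i$ must form a basis, which happens exactly if these free components form a basis of $U$. The remaining $g_i$ are then determined by $\Lambda$. This gives $2^{\binom d2-\binom{|S|}2}|\mathrm{GL}_{d-|S|}(\mathbb F_2)|$ extensions, proving the claim.

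Let $Z$ count the choices of one vertex per group that form a clique together with $v_1,\dots,v_m$. By the claim, two choices sharing exactly $j$ vertices are both counted with probability $q_d^2/q_j$. Using (2),

$$\frac{\mathbb E[Z^2]}{\mathbb E[Z]^2}\le\sum_{j=0}^d\binom dj\frac1{N^jq_j}\le1+4\big((1+2^{-m})^d-1\big)\le2 .$$

Hence $Z>0$ with probability at least $1/2$. The batches are independent, so (c) fails for $x_1,\dots,x_m$ with probability at most $me^{-2^m}+2^{-2m^2}$. A union bound over the $2^{m^2}$ tuples completes the proof. □

A *constraint system* $\Phi$ of order $m$ has $m$ variables, a domain contained in $[2^m]$, and a set of allowed pairs of values for any two variables. To define the graph $W[\Phi]$, delete from $W$ the vertices whose label uses a value outside the domain, and join two copies of the result. Then remove each edge between the copies whose ends have conflicting labels. Labels $(i,x)$ and $(j,y)$ *conflict* if $i=j$ and $x\ne y$, or if $i\neq j$ and $(x,y)$ is not allowed for the variables $i,j$.

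**Lemma 5.** *We have $\alpha(W[\Phi])\le220m$ and $\omega(W[\Phi])\le22m$. Every clique of size $22m$ carries labels $(1,x_1),\dots,(m,x_m)$ that form a solution of $\Phi$. Conversely, for every solution some clique of size $22m$ carries exactly its labels.*

*Proof.* The bounds follow by adding those for the two copies. A clique of size $22m$ has $11m$ vertices in each copy. By Lemma 4(a), it carries labels $(i,x_i)$ in the first copy and $(i,y_i)$ in the second, for all $i$. As there are no conflicts, $x_i=y_i$ and all pairs are allowed. For the converse, use Lemma 4(c) in both copies. □

For an instance $X$ of LOGCLIQUE, let $\Phi_X$ be the system with domain $V(X)$ whose allowed pairs are the edges of $X$. It has a solution exactly if $X$ is a **yes**-instance. This already bounds the running time for RAMSEY($k$).

**Corollary 1.** *If* RAMSEY($k$) *can be solved in time $T(k)n^{\mathcal O(1)}$, then* LOGCLIQUE *has a randomized algorithm with running time $T(222m)2^{\mathcal O(m)}$. In particular, $T(k)=2^{\mathcal O(k^{2-\epsilon})}$ with $0<\epsilon\le1$ gives a randomized $2^{\mathcal O(s^{1-\epsilon/2})}$-time algorithm for 3-CNF formulas with $s$ clauses.*

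*Proof.* Join $W[\Phi_X]$ with a clique of size $200m$, and set $k=222m$. Apply Lemmas 5 and 1. □

The second gadget restricts large cliques to a chosen pair of parts of a host graph.

**Lemma 6.** *Fix $0<\delta<1$, let $\ell$ be large, and let $L=\lceil\ell/(1-\delta)\rceil$. Let $V(H)$ be partitioned into sets $A_i$, sets $B_j$, and a possibly empty set $C$, with between $1$ and $4^\ell$ sets of each of the first two kinds. Put*

$$\omega^*=\max_{i,j}\,\omega(H[A_i\cup B_j\cup C]).$$

*One can add $\mathcal O(\ell)$ vertices, whose neighborhoods depend only on the partition, to obtain a graph $\mathit{Select}(H)$ with a clique of size $L+\omega^*$. If $\hom(H)\le\ell$, then $\hom(\mathit{Select}(H))=L+\omega^*$.*

*Proof.* Fix an integer $\sigma$ with $\sigma^\delta\ge8$. A word in $[\sigma]^L$ agrees in more than $\delta L$ positions with at most $2^L\sigma^{(1-\delta)L}$ words. So we can greedily choose $4^\ell$ words $y^1,y^2,\dots$ that pairwise agree in at most $\delta L$ positions.

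Add a complete $L$-partite graph in which each part is a copy of $[\sigma]^2$. Join the vertex $(a,b)$ of part $p$ to $C$, to each $A_i$ with $y^i_p=a$, and to each $B_j$ with $y^j_p=b$. For any $i,j$, every part has a vertex joined to all of $A_i\cup B_j\cup C$. This gives the required clique.

Now let $\hom(H)\le\ell$. Independent sets have size at most $\ell+\sigma^2\le L$. A clique that meets two sets $A_i$, or two sets $B_j$, contains at most $\delta L$ new vertices. Its size is therefore at most $\ell+\delta L\le L$. Any other clique has size at most $L+\omega^*$. □

## 5 Kernelization lower bounds for Ramsey($k$)

We begin with a composition of almost $2^k$ instances. Its host graph has about $2^{k/2}$ vertices and is mostly random, and the instances are stored between pairs of small blocks.

Fix $0<\delta\le1/10$, let $D=\lceil2/\delta\rceil$, and fix an even integer $\lambda$ with $\delta\lambda>440D+22$. For large $m$, put

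$$\ell=\lambda m,\qquad \ell'=\lceil(1+\delta)\ell\rceil,\qquad q=2^{\ell/2}.$$

We need a bipartite graph $\Gamma$ with two sides of size $q$ and $t\ge q^{2-\delta}/2$ edges, in which every set of $j$ vertices, $1\le j\le2\ell$, spans fewer than $Dj$ edges. A random bipartite graph with edge probability $q^{-\delta}$ has these properties with high probability, since the expected number of violating sets is at most $\sum_{j\ge1}\big(2q(4\ell^2q^{-\delta})^D\big)^j=o(1)$. The graphs $\Gamma$ and $W$, and the words from Lemma 6, are hard-wired into the following circuit.

**Algorithm 1** *Compose*

**Input:** An instance $X_{ij}$ of LOGCLIQUE of order $m$ for each edge $ij$ of $\Gamma$.
**Output:** An instance of RAMSEY($k$).

1. Create *blocks* $A_1,\dots,A_q,B_1,\dots,B_q$. Each is a copy of $W$ joined with an $m$-clique, its *pad*.
2. For each edge $ij$ of $\Gamma$, connect the copies of $W$ in $A_i$ and $B_j$ so that they form $W[\Phi_{X_{ij}}]$. Join the pad of each of these two blocks to the other block.
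3. Guess the edges between all other pairs of blocks. Call the resulting graph $H$.
4. Apply Lemma 6 with $\delta$, $\ell'$ and $C=\emptyset$. Return $\mathit{Select}(H)$ and $k=\lceil\ell'/(1-\delta)\rceil+24m$.

**Lemma 7.** *For large $m$, Compose is a composition of $t\ge2^{(1-\delta/2)\ell-1}$ instances of* LOGCLIQUE *into* RAMSEY($k$)*. It has size $2^{\mathcal O(m)}$, and $k\le(1+3\delta)\ell$.*

*Proof.* The numerical bounds follow from the choice of parameters. If some $X_{ij}$ is a **yes**-instance, then $A_i\cup B_j$ contains a clique of size $24m$. By Lemma 6, every guess then gives a **yes**-instance.

Suppose all inputs are **no**-instances, and make the guess uniformly at random. If $ij$ is an edge of $\Gamma$, then $A_i\cup B_j$ has no clique of size $24m$ by Lemma 5. If $ij$ is not an edge, such a clique would contain both pads, and these are joined with probability $2^{-m^2}$. As $q^22^{-m^2}=o(1)$, we have $\omega^*<24m$ with high probability.

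It remains to show that $\hom(H)\le\ell'$ with high probability. A homogeneous set has at most $110m$ vertices in each block. Consider any set $S$ of $\ell'$ vertices that obeys this bound. By the choice of $\Gamma$, the blocks meeting $S$ can be ordered so that each has at most $2D-1$ earlier neighbors in $\Gamma$. So all but at most $220Dm\ell'$ pairs in $S$ are guessed. Each block has at most $2^{9m}$ vertices. The expected number of homogeneous $\ell'$-sets is therefore at most

$$(2q\,2^{9m})^{\ell'}\cdot2^{1-\binom{\ell'}2+220Dm\ell'}\le2\cdot2^{\ell'((220D+11)m-\delta\ell/2)}=o(1).$$

By Lemma 6, some guess gives a **no**-instance. □

**Theorem 1.** *The following are equivalent.*

(i) LOGCLIQUE $\in$ coNP/poly.

(ii) *For every $\epsilon>0$,* RAMSEY($k$) *has a co-nondeterministic protocol of cost $\mathcal O((1+\epsilon)^k)$.*

(iii) *For some $0<\epsilon<1$,* RAMSEY($k$) *has a co-nondeterministic protocol of cost $\mathcal O((2-\epsilon)^k)$.*

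*Proof.* Assume (i), and let $G$ have $n$ vertices. If $n\ge4^k$, the player answers **yes**. If $n^2\le(1+\epsilon)^k$, the player sends the whole instance. Otherwise $k=\Theta(\log n)$, and Lemma 1 turns $G$ and its complement into two instances of LOGCLIQUE of order $m=\mathcal O(\log n)$. The player sends $m$ and receives a polynomial-size nondeterministic circuit for the **no**-instances of that order. The player answers **no** on the paths on which this circuit accepts both instances. This proves (ii), which implies (iii).

Assume (iii), and choose $\delta\le1/10$ with $2-\epsilon\le2^{1-4\delta}$. On the outputs of *Compose*, the cost is $\mathcal O(2^{(1-4\delta)(1+3\delta)\ell})=\mathcal O(2^{(1-\delta)\ell})=o(t)$. Lemmas 7 and 2 give (i). □

If there are more Ramsey graphs than the random construction provides, we obtain a stronger bound for compressions. The proof uses nothing about these graphs except their number.

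**Theorem 2.** *Let $0<\epsilon<1$. Unless* LOGCLIQUE $\in$ coNP/poly*,* RAMSEY($k$) *has no compression of size $\mathcal O\big(I(\lfloor(1-\epsilon)k\rfloor)^{1-\epsilon}\big)$.*

*Proof.* Let $f$ be such a compression. Fix an even integer $b\ge4$ that is large in terms of $\epsilon$. For large $m$, put

$$\ell=b^2m/2,\qquad m'=2bm=4\ell/b,\qquad Q=2^{bm}.$$

We construct an excluder of size $2^{\mathcal O(m)}$ for the characteristic function of LOGCLIQUE on instances of order $m$. Lemma 3 then proves the theorem.

*The hosts.* For some $n<4^\ell$ there are at least $M(\ell)/4^\ell$ graphs on $[n]$ that are $\ell$-Ramsey. Binary digits define at most $2\ell$ bipartitions of $[n]$ that together separate all pairs. A graph is determined by its *cuts*, that is, its sets of edges across these bipartitions. So for one bipartition $(A,B)$, the Ramsey graphs have at least $(M(\ell)/4^\ell)^{1/(2\ell)}$ distinct cuts.

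Keep one graph for each cut, and among these keep the graphs with the most common cut size. By (1), the resulting family $\mathcal F$ satisfies

$$\log|\mathcal F|\ge\frac{I(\ell)}{2\ell}-1-4\ell\ge\frac{I(\ell)}{3\ell}. \tag{3}$$

No member's cut contains the cut of another member.

Since $Q^b=4^\ell$, we can give the vertices distinct *names* in $[Q]^b$. For $u\in A$ and $v\in B$, let $\nu(u,v)\in[Q]^{2b}$ be the concatenation of their names.

*The embedding.* Consider an array $X=(X_{i,a})_{i\in[2b],a\in[Q]}$ of instances of order $m$. Call $(u,v)\in A\times B$ *satisfied* if $X_{i,\nu(u,v)_i}$ is a **yes**-instance for every $i\in[2b]$.

Define a constraint system $\Phi$ of order $m'$ as follows. The variables are the pairs $(i,j)\in[2b]\times[m]$. The domain is $[Q]\times[2^m]$, which has size at most $2^{m'}$. For $j\ne j'$, the values $(a,y)$ and $(a',y')$ are allowed for $(i,j)$ and $(i,j')$ exactly if $a=a'$ and $yy'$ is an edge of $X_{i,a}$. There are no other constraints.

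For any graph $H$ on $[n]$, form $H^X$ by joining $H$ with $W[\Phi]$ and removing the following edges. A vertex $u\in A$ loses its edges to all vertices labelled with a variable $(i,j)$, $i\le b$, and a value $(a,y)$ in which $a$ differs from the $i$th symbol of the name of $u$. Vertices of $B$ are treated in the same way, using the variables $(b+i,j)$. By Lemma 5, the set $\{u,v\}\cup V(W[\Phi])$ contains a clique of size $22m'+2$ exactly if $uv$ is an edge of $H$ and $(u,v)$ is satisfied.

Apply Lemma 6 to $H^X$ with $\delta=1/b$ and size bound $\ell'=\ell+220m'$. Use the singletons of $A$, the singletons of $B$, and $C=V(W[\Phi])$ as the partition. Let $G(H,X)$ be the resulting instance with parameter

$$k=\lceil\ell'/(1-1/b)\rceil+22m'+2=(1+\mathcal O(1/b))\ell .$$

It is computed from $H$ and $X$ by a circuit of size $2^{\mathcal O(m)}$. Since $\hom(H^X)\le\ell'$ for $H\in\mathcal F$, we have two properties.

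1. For every graph $H$, if some cut edge of $H$ is satisfied, then $G(H,X)$ is a **yes**-instance.
2. For $H\in\mathcal F$, if no cut edge of $H$ is satisfied, then $G(H,X)$ is a **no**-instance.

*A collision.* By the choice of $b$ we have $(1-\epsilon)k\le\ell$. So $f(G(H,X))$ has at most $c=\mathcal O(I(\ell)^{1-\epsilon})$ bits. For a fixed $X$, fewer than $2^{c+1}$ graphs $H\in\mathcal F$ have a value $f(G(H,X))$ that is shared with no other member of $\mathcal F$.

An array is described by at most $2bQ4^m\le2b\,2^{3\ell/4}$ bits. By (1) and (3), $c+1+2b\,2^{3\ell/4}<\log|\mathcal F|$ for large $m$. Hence there is a single $H_0\in\mathcal F$ such that, for *every* array $X$, some other $H\in\mathcal F$ satisfies

$$f(G(H,X))=f(G(H_0,X)). \tag{4}$$

*The excluder.* Hard-wire $H_0$. Given an array $X$ and a pattern, guess a graph $H$ on $[n]$ and a cut edge $uv$ of $H$ that is not an edge of $H_0$. Accept if (4) holds and the pattern has its ones exactly at the positions $(i,\nu(u,v)_i)$, $i\in[2b]$. The circuit need not check that $H$ is a Ramsey graph.

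By the choice of $H_0$ and $\mathcal F$, some pattern is accepted for every $X$. Suppose the true pattern were accepted. Then $(u,v)$ would be the only satisfied pair. So $G(H,X)$ would be a **yes**-instance by property 1, and $G(H_0,X)$ a **no**-instance by property 2. This contradicts (4). □

Theorem 2, the bounds (1), and the adjacency matrix encoding give the following.

**Corollary 2.** *Let $0<\epsilon<1$. Unless* LOGCLIQUE $\in$ coNP/poly*,* RAMSEY($k$) *has no kernel with $\mathcal O((2-\epsilon)^k)$ bits, none with $\mathcal O(R(\lfloor(1-\epsilon)k\rfloor)^{1-\epsilon})$ bits, and none with $\mathcal O((\sqrt2-\epsilon)^k)$ vertices.*

The next result shows that no argument which also covers protocols or randomized compressions can go substantially beyond Theorem 2.

**Proposition 1.** RAMSEY($k$) *has a deterministic protocol of cost $\mathcal O(kI(k))$. It also has a randomized compression of size $\mathcal O(I(k))$, provided the algorithm is given $\lceil I(k)\rceil$.*

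*Proof.* We may assume that $k$ is large, that $k\le n<4^k$, and that $V(G)=[n]$. The protocol is the halving algorithm [19]. The player sends $n$ and $k$, and the oracle lists all $k$-Ramsey graphs on $[n]$. In each round, the oracle sends the graph obtained by a majority vote of the list on each pair. If this graph equals $G$, the player says so and the oracle decides the instance. Otherwise the player names a pair on which the two differ, using $\mathcal O(k)$ bits. The oracle then discards the graphs that disagree with $G$ there, which is at least half of the list. If the list becomes empty, the answer is **yes**. No pair is named twice, so there are at most $\min\{I(k),n^2\}+1$ rounds.

For the compression, output the instance itself if $n^2\le I(k)$. Otherwise read $G$ as an integer below $2^{n^2}$, choose a random prime $p<2^{\lceil I(k)\rceil+10k}$, and output $(n,k,p,G\bmod p)$. This is a **no**-instance of the target language if some $k$-Ramsey graph on $[n]$ has that residue. An error occurs only for **yes**-instances, and for at most $M(k)n^2$ primes, which is a vanishing fraction. □

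## 6 Kernelization lower bounds for hereditary classes

Let $\Pi$ be a class of graphs that is closed under taking induced subgraphs. We assume that it is *nontrivial*: it contains arbitrarily large graphs, but not all graphs.

> $\Pi$-INDUCED SUBGRAPH($k$)
> **Input:** A graph $G$ and an integer $k$.
> **Parameter:** $k$.
> **Question:** Do some $k$ vertices of $G$ induce a graph in $\Pi$?

By Ramsey's theorem, $\Pi$ contains all complete graphs or all edgeless graphs. Taking complements if necessary, we assume the former. Fix a graph $F\notin\Pi$, and let $r\ge2$ be its order.

An *$h$-sparse tuple* in a graph consists of $r$ disjoint sets of $h$ vertices each, with at most $h^2/2$ edges running between different sets.

**Lemma 8.** *There is a constant $c_F\ge r$ with the following property. Let $G$ have $N\ge2$ vertices, and let $h\ge c_F\log N$ be prime. Then edges can be added to $G$ so that the union of each $h$-sparse tuple of $G$ contains an induced copy of $F$.*

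*Proof.* Add each missing edge independently with probability $1/2$. Given a sparse tuple, identify each of its sets with $\mathbb Z_h$, and consider the $h^2$ transversals $(a+b,a+2b,\dots,a+rb)$. Every pair of vertices from different sets lies in exactly one of them. So at least $h^2/2$ transversals are independent in $G$. Each of these becomes a copy of $F$ with probability at least $2^{-r^2}$, independently of the others. The total failure probability is at most $N^{rh}\exp(-2^{-r^2}h^2/2)$, which is less than 1 if $c_F$ is large. □

Our composition takes the disjoint union of $t$ graphs and guesses a set of edges to add. A $k$-clique in an input survives every guess. By Lemma 8, it suffices to find hard instances such that, in a union of **no**-instances, every $k$-set contains a sparse tuple. We use two forms of the PCP theorem.

- (Zuckerman [25]) For every $\eta>0$, it is NP-hard to distinguish $n$-vertex graphs with $\omega\ge n^{1-\eta}$ from those with $\omega\le n^\eta$.
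- (Dinur [9]; see [21] for this form) There are constants $\epsilon_0,\Delta>0$ and a polynomial-time reduction with the following properties. It maps a 3-CNF formula with $s$ clauses to a 3-CNF formula $\psi$ with $n\le s\log^{\mathcal O(1)}s$ variables, each occurring in at most $\Delta$ clauses. It preserves satisfiability. If the input is unsatisfiable, then every assignment falsifies at least $\epsilon_0n$ clauses of $\psi$.

Taking disjoint copies of $\psi$, we may assume $n\ge s$. The next lemma adapts the counting argument of [21] to cliques of nearly logarithmic size.

**Lemma 9.** *Let $\psi$ be as above and $k=\lceil n^{6/7}\log n\rceil$. In time $2^{\mathcal O(n^{6/7})}$ one can sample a graph, whose order depends only on $n$, such that the following holds with probability $1-o(1)$. If $\psi$ is satisfiable, the graph has a $k$-clique. Otherwise, every set $S$ of at least $n^{6/7}$ vertices spans $\mathcal O(n^{-1/14})|S|^2$ edges.*

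*Proof.* Call a set of literals *forbidden* if it is a complementary pair or consists of the negations of the literals of a clause. Call a set *valid* if it includes no forbidden set.

Let $p=1/\lceil n^{1/7}\rceil$, $\rho=(1-p)^n$ and $N=\lceil2k/\rho\rceil=2^{\mathcal O(n^{6/7})}$. Sample sets $u_1,\dots,u_N$, including each of the $2n$ literals independently with probability $p$. Make distinct $i,j\in[N]$ adjacent if $u_i$ and $u_j$ are valid and no literal of $u_i$ is negated in $u_j$.

If $\psi$ has a satisfying assignment, the samples consisting of true literals form a clique. Their number is binomial with mean at least $2k$, so it is at least $k$ with high probability.

Suppose now that $\psi$ is unsatisfiable, and put $\beta=\epsilon_0/(4\Delta)$. We claim that every set $A$ of $n$ literals includes at least $\beta n$ disjoint forbidden sets. This is clear if $A$ includes $\beta n$ complementary pairs. Otherwise fewer than $\beta n$ variables are absent from $A$. Choose an assignment whose true literals lie in $A$ for all other variables. Of the clauses it falsifies, at least $(\epsilon_0-\beta\Delta)n$ give forbidden subsets of $A$. A greedy choice keeps a $1/(3\Delta)$ fraction of them that are disjoint, proving the claim.

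Consequently, for every set $A$ of at most $n$ literals,

$$\Pr[u_i\text{ is valid and }u_i\subseteq A]\le\rho e^{-g},\qquad\text{where }g=\beta np^3=\Theta(n^{4/7}). \tag{5}$$

Let $\tau=\lceil4n/g\rceil=\mathcal O(n^{3/7})$. By (5), the probability that some set of $n$ literals includes $\tau$ valid samples is at most $4^n(3ke^{-g})^\tau=o(1)$. So we may assume that any $\tau$ valid samples together contain more than $n$ literals.

Let $\theta=\lfloor\sqrt n\rfloor$, and let $T$ be a set of $\theta$ indices. Call $j\notin T$ *close* to $T$ if $u_j$ is valid and, for some $T'\subseteq T$, the set $\bigcup_{i\in T'}u_i$ has more than $n$ literals and none of them is negated in $u_j$. Each such $T'$ confines $u_j$ to a set of fewer than $n$ literals. So, given the samples indexed by $T$, the other indices are close independently, each with probability at most $2^\theta\rho e^{-g}$.

The probability that some $T$ has $y$ close indices is thus at most $N^\theta(3k2^\theta e^{-g})^y\le N^\theta e^{-gy/2}$. This is $o(1)$ for a suitable $y=\mathcal O(n^{11/14})$. Every vertex outside $T$ with at least $\tau$ neighbors in $T$ is close to $T$, so we may assume that each $T$ has fewer than $y$ such vertices.

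Finally, let $|S|\ge n^{6/7}$, let $e(S)$ be the number of edges in $S$, and choose a random $\theta$-subset $T$ of $S$. The degrees within $S$ of the vertices of $T$ sum to at most $\theta(y+\theta)+\tau|S|$. The expectation of this sum is $2\theta e(S)/|S|$. Hence

$$\frac{2e(S)}{|S|^2}\le\frac{y+\theta}{|S|}+\frac\tau\theta=\mathcal O(n^{-1/14}).\qquad\square$$

**Theorem 3.** *Let $\Pi$ be a nontrivial hereditary class.*

(a) *Unless* NP $\subseteq$ coNP/poly*,* $\Pi$-INDUCED SUBGRAPH($k$) *has no co-nondeterministic protocol of cost $k^{\mathcal O(1)}$, and hence no polynomial kernel.*

(b) *There is a constant $c_\Pi>1$ such that it has no such protocol of cost $\mathcal O(c_\Pi^k)$, unless unsatisfiability of 3-CNF formulas with $s$ clauses has nondeterministic circuits of size $2^{\mathcal O(s^{0.9})}$.*

*Proof.* (a) Use Zuckerman's problem with $\eta=1/(2r)$. In each $n$-vertex input, replace every vertex by a clique of size $n^2$, called a *blob*, and join the blobs of adjacent vertices. Put $k=n^2\lceil n^{1-\eta}\rceil\le n^3$, so that **yes**-instances yield $k$-cliques. Let $t$ be any fixed power of $n$, and choose a prime $h\in[n,2n]$. For large $n$ we have $h\ge c_F\log(tn^3)$.

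Let $S$ be a $k$-set in the disjoint union of $t$ blown-up **no**-instances. We find an $h$-sparse tuple in $S$. Suppose first that each instance contains fewer than $k/(2r)$ vertices of $S$. Then we can greedily form $r$ disjoint groups of instances, each containing between $k/(2r)\ge h$ and $k/r$ vertices of $S$. There are no edges between the groups, which gives the tuple.

Otherwise some instance contains at least $k/(2r)$ vertices of $S$. Call a blob of that instance *heavy* if it contains at least $h$ of them. The other blobs contain at most $2n^2$ in total, so at least $n^{1-\eta}/(2r)-2$ blobs are heavy. By the Erdős–Szekeres bound [11], a graph with $\omega\le n^\eta$ and no independent $r$-set has at most $(n^\eta+1)^{r-1}=\mathcal O(\sqrt n)$ vertices. Hence there are $r$ pairwise non-adjacent heavy blobs, which again give the tuple.

We thus have a polynomial-size composition. For a protocol of cost $\mathcal O(k^c)$, take $t=n^{3\lceil c\rceil+1}$. Lemma 2 then gives NP $\subseteq$ coNP/poly.

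(b) Let $\mathcal Y$ and $\mathcal N$ be the sets of $N$-vertex graphs with the first and the second property in Lemma 9, respectively. Put $\gamma=1/(4rc_F)$ and $t=\lfloor2^{\gamma k}\rfloor$, and choose a prime $h\in[k/(2r),k/r]$. Since $\log N=o(k)$, we have $h\ge c_F\log(tN)$ for large $n$.

In a disjoint union of graphs from $\mathcal N$, every $k$-set spans at most $n^{6/7}k+\mathcal O(n^{-1/14})k^2=o(h^2)$ edges. Any $r$ disjoint $h$-subsets of it therefore form a sparse tuple. So we have a composition of size $2^{\mathcal O(k)}$.

Set $c_\Pi=2^{\gamma/2}$. By Lemma 2, a protocol of cost $\mathcal O(c_\Pi^k)$ gives nondeterministic circuits of size $2^{\mathcal O(k)}\le2^{\mathcal O(s^{0.9})}$ that accept $\mathcal N$ and reject $\mathcal Y$. By Chernoff's bound, we can fix $s^{\mathcal O(1)}$ random strings such that, for every formula with $s$ clauses, more than half of them make Lemma 9 succeed. The formula is then unsatisfiable exactly if more than half of the resulting graphs are accepted. A nondeterministic circuit of size $2^{\mathcal O(s^{0.9})}$ can check this. □

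## 7 Conclusion

Under the stated assumptions, the kernel given by Ramsey's theorem is optimal up to the base of the exponential. This holds for RAMSEY($k$), and for every nontrivial hereditary class that contains all complete and all edgeless graphs.

For RAMSEY($k$), the lower bound on the base is governed by the number of Ramsey graphs. The matching upper bounds in Proposition 1 use interaction or randomness, and we do not know a deterministic compression of comparable size. The gap would close if $I(k)\ge R(k)^22^{-o(k)}$. This purely combinatorial statement holds if $R(k)=2^{k/2+o(k)}$, but we do not know it in general. For other hereditary classes, we leave open the best base, and whether the assumption LOGCLIQUE $\notin$ coNP/poly suffices.

## References

[1] N. Alon and V. Rödl. Sharp bounds for some multicolor Ramsey numbers. *Combinatorica* 25, 2005.

[2] A. Amir, R. Beigel and W. Gasarch. Some connections between bounded query classes and non-uniform complexity. *Inf. Comput.* 186, 2003.

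[3] H. L. Bodlaender, R. G. Downey, M. R. Fellows and D. Hermelin. On problems without polynomial kernels. *J. Comput. Syst. Sci.* 75, 2009.

[4] D. Bradač. Off-diagonal Ramsey numbers. arXiv:2605.28793, 2026.

[5] M. Campos, S. Griffiths, R. Morris and J. Sahasrabudhe. An exponential improvement for diagonal Ramsey. *Ann. of Math.* 203, 2026.

[6] P. Chalermsook, M. Cygan, G. Kortsarz, B. Laekhanukit, P. Manurangsi, D. Nanongkai and L. Trevisan. From Gap-ETH to FPT-inapproximability: Clique, dominating set, and more. FOCS 2017.

[7] M. Cygan, M. Pilipczuk and M. Pilipczuk. Known algorithms for edge clique cover are probably optimal. *SIAM J. Comput.* 45, 2016.

[8] H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.

[9] I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54, 2007.

[10] P. Erdős. Some remarks on the theory of graphs. *Bull. Amer. Math. Soc.* 53, 1947.

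[11] P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Math.* 2, 1935.

[12] L. Fortnow and R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77, 2011.

[13] Karthik C. S. and I. Livni Navon. On hardness of approximation of parameterized set cover and label cover: Threshold graphs from error correcting codes. SOSA 2021.

[14] S. Khot and V. Raman. Parameterized complexity of finding subgraphs with hereditary properties. *Theor. Comput. Sci.* 289, 2002.

[15] S. Kratsch. Co-nondeterminism in compositions: A kernelization lower bound for a Ramsey-type problem. SODA 2012; arXiv:1107.3704.

[16] S. Kratsch, M. Pilipczuk, A. Rai and V. Raman. Kernel lower bounds using co-nondeterminism: Finding induced hereditary subgraphs. *ACM Trans. Comput. Theory* 7, 2014.

[17] M. Lauria, P. Pudlák, V. Rödl and N. Thapen. The complexity of proving that a graph is Ramsey. arXiv:1303.3166, 2013.

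[18] B. Lin. A simple gap-producing reduction for the parameterized set cover problem. ICALP 2019.

[19] N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2, 1988.

[20] C. Lund and M. Yannakakis. The approximation of maximum subgraph problems. ICALP 1993.

[21] P. Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating densest $k$-subgraph. arXiv:1611.05991, revised 2026; earlier version in STOC 2017.

[22] MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.

[23] M. Ogihara. Polynomial-time membership comparable sets. *SIAM J. Comput.* 24, 1995.

[24] C. H. Papadimitriou and M. Yannakakis. On limited nondeterminism and the complexity of the V-C dimension. *J. Comput. Syst. Sci.* 53, 1996.

[25] D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing* 3, 2007.
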